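\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{exam}{Example}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}

\begin{document}
\title{Two-Person Poker with Arbitrary Betting Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the continuous poker model of Borel and von Neumann for every finite betting tree, with any number of bet sizes, raises, check-raises and rounds. When hands are independent and atomless, each player has an optimal strategy that is pure and has finitely many thresholds. A betting protocol has this property for all payoffs if and only if it is equivalent to one in which every move is observed. The value and the thresholds are obtained from an explicit convex program. For identically distributed hands the program is quadratic, so a game with rational payoffs has a rational solution that can be computed exactly in polynomial time. The same solution is optimal to within $O(S^{-2})$ for a deck of $S$ hands. We also give a closed formula for all games with one-sided betting, and show that a continuum of raises can make randomization unavoidable.
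\end{abstract}

\section{Introduction}\label{sec-intro}

Poker is one of the founding examples of game theory. In the models of \citet{Borel} and \citet{vNM}, two players draw independent hands from an interval, bet, and compare hands unless one of them folds. These models explained bluffing as a consequence of optimal play, and they remain the standard laboratory for strategic behavior with private information on both sides.

The betting rules in these models are very restrictive. In Section~19.11 of their book, von Neumann and Morgenstern ask for three further features: discrete hands, more than two possible bids, and repeated alternating bids. They record that the problem of finding the good strategies with all three present is unsolved. A fixed finite deck can now be handled by linear programming, but the program grows with the deck and does not reveal the form of the solution. The continuous model has been solved only for particular trees and families of trees. The usual method is to guess which intervals of hands take which actions, solve the indifference equations, and verify the guess.

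This method leaves the general questions open. Is there always a correct guess? In other words, can the players dispense with randomization, and are finitely many intervals enough? If so, can the solution be found without guessing? The answers are not evident, since the first model of von Neumann and Morgenstern, in which bids are simultaneous, requires randomization on a whole interval of hands. Nor do the general theorems on pure equilibria apply. A showdown makes each player's payoff depend on both hands, and bluffing makes bets nonmonotone in hand strength.

We answer these questions for all finite betting rules. Section~\ref{sec-example} isolates the decisive feature by playing the same game twice. With sealed bids, every optimal strategy is mixed. With open bids, one threshold per player is enough.

Theorem~\ref{thm-pure} shows that this contrast is general. If all moves are observed, then for arbitrary payoffs and arbitrary independent atomless hands, both players have optimal pure strategies with polynomially many thresholds. Conversely, if a betting protocol is not equivalent to one with observed moves, then some payoffs force randomization, even with uniform hands.

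Theorem~\ref{thm-program} gives the solution itself. For a tree with $N$ nodes and $K$ positive showdown stakes, it is read off from a convex program with $N(K+2)$ variables and linear constraints. The hand distributions enter only through the objective. When they coincide, the objective is quadratic and the game can be solved exactly in polynomial time. Theorem~\ref{thm-deck} transfers this solution to a deck of $S$ equally likely hands. The loss is at most the largest stake divided by $2S^2$, and for rational payoffs it is zero along an arithmetic progression of deck sizes. Thus the second and third requests of von Neumann and Morgenstern are met exactly, and the first is met with them up to this explicit error, by a program that does not depend on the deck.

The proof separates how often a player takes each line of betting from which hands he takes it with. Fix the frequencies. What he can secure at a node is then a concave, piecewise linear function of a single number, the mass of his hands at that node that beat the opponent's hand. Where he has a choice, he should give his strongest hands to the steepest available pieces of these functions. The resulting assignment is pure, and it is best against every opposing hand at once. Only the frequencies remain to be chosen, which is a finite-dimensional convex problem.

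We give two applications. With uniform hands, the advantage of one seat over the other is the same for every hand. When only one player can bet, the value has a closed form for any bet sizes and any number of rounds.

\paragraph{Related literature.}
Particular continuous models were solved by \citet{BB}, \citet{KR}, \citet{Newman} and \citet{Cutler}, among others. \citet{FFG} and \citet{CA} treat many games with raises. Recently, \citet{Spears} solved the game with a single bet chosen from an interval, and \citet{KTZ} computed finite-deck versions of the von Neumann and Newman games. The closest general method is that of \citet{GS}, who find an equilibrium by mixed-integer programming when a correct ordering of the action regions is among those supplied as input. Our program needs no such input. To our knowledge, neither the existence of optimal threshold strategies nor an exact finite algorithm was previously known for general trees.

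For finite decks, the sequence form of \citet{Romanovskii} and \citet{vS} gives a linear program with variables for every hand at every node. \citet{FS} use the ordering of hands to make it sparse. We use the flow constraints of the sequence form, but only for total frequencies.

The exact purification theorems of \citet{DWW}, \citet{RR} and \citet{MW} rest on preserving finitely many integrals of a strategy. In poker, each opposing hand tests a different integral, and together these integrals determine the strategy. We therefore improve a mixed strategy instead of replicating it. \citet{AKRRW} obtain approximate purification, and \citet{Athey} obtains pure equilibria under single crossing.

Three ingredients of the proofs are borrowed. Merging concave functions by slope is the standard operation of supremal convolution \citep{Rockafellar}. Our necessity argument differentiates an identity between cumulative integrals to contradict purity, as do the nonexistence examples of \citet{RR} and \citet{HSWY}. Its last step is the characterization of perfect-information game forms due to \citet{Gurvich77,Gurvich82}.

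After the example, Section~\ref{sec-model} states the main theorems and their applications. Section~\ref{sec-general} turns to discrete hands and continuous bets, and Section~\ref{sec-conclusion} closes with open questions. All remaining proofs are in the Appendix.

\section{An illustrative example}\label{sec-example}

Players 1 and 2 privately observe independent uniform hands $x,y\in[0,1]$. Each bids Low or High. If both bid Low, the better hand wins $1$ from the other. If both bid High, it wins $3$. If the bids differ, the Low bidder pays $1$.

\paragraph{Case I: Sealed bids.}
The players bid simultaneously. This is a simplified form of the first model of \citet{vNM}.

\begin{fact}
With sealed bids, no optimal strategy is pure.
\end{fact}

Let player 1 bid High with probability $\sigma(x)$, and put $R(y)=\int_0^y\sigma(x)\,dx$ and $m=R(1)$. With hand $y$, player 2 earns $3(2R(y)-m)+1-m$ from High and $2y-2R(y)-1$ from Low. Her gain from High is
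\[
\Delta(y)=8R(y)-2y+2-4m.
\]
Let $\sigma^*$ equal $1/4$ on $[0,2/3]$ and $1$ above. For this strategy, $\Delta$ vanishes on $[0,2/3]$ and is positive above. Hence $\sigma^*$ is a best reply to itself and is optimal for both players. Any optimal $\sigma$ forms an equilibrium with $\sigma^*$, so it too must make $\Delta$ vanish on $[0,2/3]$. Differentiating gives $\sigma=1/4$ almost everywhere on that interval.

\paragraph{Case II: Open bids.}
Now player 2 hears the bid of player 1 before making her own. This is essentially the game of \citet{Borel}.

\begin{fact}
With open bids, both players have optimal pure strategies, and the value to player 1 is $-1/4$.
\end{fact}

Let player 1 bid High when $x>1/4$. Let player 2 always answer Low with High, and answer High with High when $y>1/2$. Player 1 then earns $-1$ from Low and $-1+6(x-\frac12)^+$ from High. Against his High bids, player 2 earns $-\frac34$ from Low and $6(y-\frac14)^+-\frac94$ from High. Both strategies are best replies, and the expected payoff is $-1/4$.

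In Case I, a single decision of player 2 is played against both bids. In Case II she answers each bid separately, so the worst case for player 1 is a sum with one term for each bid. If he bids High with mass $m$, of which mass $a$ beats her hand, the term for High is $\min\{m,\,3(2a-m)\}$. The general argument rests on this additivity and on the concavity of each term in $a$.

\section{Poker with continuous hands}\label{sec-model}

\subsection{Setup}

A poker game has the following components.
\begin{enumerate}
\item Players 1 and 2 privately observe independent real hands $X$ and $Y$, with distribution functions $F$ and $G$. Hands are \emph{uniform} if both are uniformly distributed on $[0,1]$.

\item A \emph{betting protocol} consists of finite sets $\cA$ and $\cB$ of plans for the two players and a map $\zeta$ from $\cA\times\cB$ onto a set $Z$ of outcomes, such that each $\zeta^{-1}(z)$ is a product set. Every finite extensive form without chance moves defines a protocol, whatever its information sets, with its leaves as outcomes.

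\item Each outcome has a transfer $c_z\in\mathbb R$ and a stake $p_z\ge0$. At outcome $z$, player 2 pays player 1
\[
c_z+p_z\sgn(X-Y),\qquad\text{where }\sgn(0)=0.
\]
A fold has $p_z=0$, and an ordinary showdown has $c_z=0$. We write $0=s_0<s_1<\dots<s_K$ for the elements of $\{0\}\cup\{p_z:z\in Z\}$, and $\delta_k=s_k-s_{k-1}$.

\item A \emph{strategy} is a Borel map from hands to lotteries over plans. It is \emph{pure} if almost all these lotteries are degenerate. A \emph{threshold strategy} divides the hands into finitely many intervals and uses a single plan on each.
\end{enumerate}

For a strategy $\sigma$ of player 1, let $L^\sigma(y)$ be his expected payoff against hand $y$, minimized over the plans of player 2. The \emph{guarantee} of $\sigma$ is $\int L^\sigma\,dG$, and $\sigma$ is \emph{optimal} if it maximizes the guarantee. The strategy sets are weakly compact convex subsets of $L^2$ spaces, and the payoff is a bounded bilinear form. By the minimax theorem \citep{Sion}, the game has a value $v$ and both players have optimal strategies. Statements about player 1 apply to player 2 after exchanging the roles and replacing $c_z$ by $-c_z$.

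Put $Z_\alpha=\zeta(\{\alpha\}\times\cB)$ and $Z^\beta=\zeta(\cA\times\{\beta\})$. The product condition gives
\begin{equation}\label{eq-rect}
Z_\alpha\cap Z^\beta=\{\zeta(\alpha,\beta)\}.
\end{equation}
Two protocols are \emph{equivalent} if they have the same families $\{Z_\alpha\}$ and $\{Z^\beta\}$. By \eqref{eq-rect}, they then differ only by renaming and duplicating plans.

\begin{defn}
A \emph{betting tree} is a finite rooted tree whose nonterminal nodes are divided into sets $H_1$ and $H_2$. A plan of player $i$ selects a child of each node in $H_i$, and the outcome is the leaf reached. A protocol is \emph{public} if it is equivalent to that of a betting tree.
\end{defn}

We write $o$ for the root, $C(h)$ for the set of children of $h$, and $N$ for the number of nodes. Betting trees cover antes and blinds, fixed-limit and pot-limit rules with a cap on raises, no-limit rules with finitely many chips, and any finite number of rounds. As in the classical models, hands do not change during the betting.

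\subsection{Pure optimal strategies}

\begin{thm}\label{thm-pure}
For any betting protocol, conditions (i)--(iii) are equivalent.
\begin{enumerate}
\item[(i)] The protocol is public.
\item[(ii)] For all transfers and stakes and all continuous $F$ and $G$, each player has an optimal threshold strategy.
\item[(iii)] For all transfers and stakes, player 1 has an optimal pure strategy when hands are uniform.
\end{enumerate}
For a betting tree, the strategies in (ii) need at most $N(K+1)$ intervals.
\end{thm}

\begin{rmk}
The proof gives more than existence. On a betting tree with continuous $F$, \emph{every} strategy $\sigma$ can be replaced by a threshold strategy $\sigma'$ that takes each line with the same total frequency and satisfies $L^{\sigma'}(y)\ge L^\sigma(y)$ for every $y$. The replacement does not depend on $G$.
\end{rmk}

\subsection{The exact solution}

Fix a betting tree. To each node $h$ attach real variables $m_h$, $b_h$ and $\theta_{h,1},\dots,\theta_{h,K}$, and abbreviate
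\[
e_{h,k}=b_h-2\sum_{j=1}^k\delta_j\theta_{h,j},\qquad k=0,\dots,K.
\]
Define the convex function $\Lambda(\theta)=2\int(\theta-1+F(y))^+\,dG(y)$. Consider the program
\begin{equation}\label{eq-P}\tag{P}
\text{maximize}\quad b_o-\sum_{k=1}^K\delta_k\Lambda(\theta_{o,k})
\end{equation}
subject to $m_o=1$ and, for $k=0,\dots,K$,
\begin{align*}
&m_h\ge\theta_{h,1}\ge\dots\ge\theta_{h,K}\ge0 &&\text{for every node }h,\\
&m_h=\textstyle\sum_{g\in C(h)}m_g,\qquad e_{h,k}\le\sum_{g\in C(h)}e_{g,k} &&\text{for }h\in H_1,\\
&m_h=m_g,\qquad e_{h,k}\le e_{g,k} &&\text{for }h\in H_2,\ g\in C(h),\\
&e_{z,k}\le m_z\bigl(c_z-p_z+2(p_z-s_k)^+\bigr) &&\text{for }z\in Z.
\end{align*}
The variable $m_h$ is the mass of hands with which player 1 makes his own moves on the path to $h$. If mass $a$ of them beats the opponent's hand, these hands can secure a total payoff of
\begin{equation}\label{eq-V}
V_h(a)=b_h-2\sum_{k=1}^K\delta_k(\theta_{h,k}-a)^+,\qquad 0\le a\le m_h.
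\end{equation}

\begin{thm}\label{thm-program}
Consider a betting tree with continuous $F$ and $G$.
\begin{enumerate}
\item[(a)] The maximum in \eqref{eq-P} is attained and equals $v$. Every maximizer yields an optimal threshold strategy for player 1, by the construction in Lemma~\ref{lem-lower}.
\item[(b)] If $F=G$, then $\Lambda(\theta)=\theta^2$ on $[0,1]$. If the transfers and stakes are also rational, then $v$ is rational and each player has an optimal threshold strategy whose thresholds are rational quantiles. The value, these quantiles and the associated plans can be computed exactly in time polynomial in $N$ and the bit length of the payoffs.
\end{enumerate}
\end{thm}

\begin{exam}[Case II again]
Let $m$ be the mass of High bids. The largest feasible functions after Low and High are $-(1-m)$ and $m-6(\frac23m-a)^+$. They give $b_o=2m-1$ and $\theta_{o,1}=\theta_{o,2}=\frac23m$. The objective $2m-1-\frac43m^2$ is maximized at $m=3/4$, where it equals $-1/4$.
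\end{exam}

\subsection{Applications}

In this subsection, hands are uniform.

\paragraph{The value of position.}
Given a pair of optimal strategies, let $U_i(x)$ be the payoff of player $i$ from a best reply with hand $x$. Optimal strategies are seldom unique, but these payoffs are.

\begin{prop}\label{prop-position}
For every betting tree, there are numbers $\theta_1^*\ge\dots\ge\theta_K^*$ such that every maximizer of either player's program has $\theta_{o,k}=\theta_k^*$. For every pair of optimal strategies and every $x\in[0,1]$,
\[
U_1(x)-v=U_2(x)+v=\sum_{k=1}^K\delta_k\bigl[2(x-1+\theta_k^*)^+-(\theta_k^*)^2\bigr].
\]
\end{prop}

The worth of a hand is thus convex and piecewise linear in its rank. However asymmetric the rules, the difference between the two seats is $2v$ for every hand.

\paragraph{One-sided betting.}
Suppose that only player 1 can raise the stake. Each of his nodes $h$ carries a current stake $s(h)$, and he moves first with $s(o)=1$. At $h$ he may stop, which leads to a showdown for $s(h)$, or raise to a level in a finite, possibly empty, menu that may depend on the history. Player 2 then folds and pays $s(h)$, or calls, in which case he moves again at the new stake. If $h\in H_1$ is reached through the stakes $1=t_0<\dots<t_n=s(h)$, put
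\[
\lambda(h)=\prod_{j=1}^n\frac{2t_j}{t_{j-1}+t_j}.
\]
Let $\gamma$ be the least nonnegative, nondecreasing, concave function on $[0,\infty)$ with $\gamma(s(h))\ge\lambda(h)$ for all $h\in H_1$.

\begin{prop}\label{prop-onesided}
The value of a one-sided game is $1-1/D$, where $D=\int_0^\infty\gamma'(t)^2\,dt$.
\end{prop}

With a single bet of size $B$, we get $D=1+B/(2+B)^2$ and von Neumann's value $B/((B+1)(B+4))$. With one round and a menu that fills an interval, the limit is the value found by \citet{Spears}, up to his normalization of the ante.

Now allow $n$ rounds, and let the menus increase to a dense subset of $[1,\infty)$. For a given final stake, $\lambda$ is largest when the ratios $t_j/t_{j-1}$ are equal, because $r\mapsto-\log(1+e^{-r})$ is concave. Hence $\gamma(t)$ increases to the concave function $2^n(1+t^{-1/n})^{-n}$ for $t\ge1$. The derivatives converge almost everywhere and are bounded by $\min\{1,2^n/t\}$, so
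\[
D\longrightarrow1+n4^n\int_1^\infty\frac{u^{n-1}}{(1+u)^{2n+2}}\,du.
\]
For $n=1,2,3$, the limiting values are $1/7$, $3/13$ and $29/99$. The first is that of \citet{Newman}.

\section{Generalized poker games}\label{sec-general}

\subsection{Discrete hands}

When hands have atoms, a player can refine his rank by a private lottery and then apply a threshold strategy to the refined rank. He randomizes only with hands that straddle a threshold.

\begin{thm}\label{thm-deck}
Fix a betting tree with its transfers and stakes.
\begin{enumerate}
\item[(a)] If $F$ and $G$ have no common atom, the value is the maximum in \eqref{eq-P}. Each player has an optimal strategy that randomizes with fewer than $N(K+1)$ hands.
\item[(b)] Let $v_S$ be the value when each hand is uniform on $\{1,\dots,S\}$. Let $v$ and $\theta_k^*$ refer to uniform hands on $[0,1]$, let $\xi_k$ be the fractional part of $S\theta_k^*$, and put
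\[
\varepsilon_S=\frac1{S^2}\sum_{k=1}^K\delta_k\xi_k(1-\xi_k)\le\frac{s_K}{4S^2}.
\]
Then $|v_S-v|\le\varepsilon_S$. The strategies of Theorem~\ref{thm-program}, applied to refined ranks, are optimal to within $2\varepsilon_S$. In particular, they are exactly optimal whenever every $S\theta_k^*$ is an integer.
\end{enumerate}
\end{thm}

For $S=2{,}598{,}960$, the number of five-card hands, the loss in (b) is less than $10^{-13}$ times the largest stake. For rational payoffs the $\theta_k^*$ are rational, so the loss is zero for all multiples of a fixed integer. We do not claim exact optimality for the other deck sizes.

\subsection{A continuum of bets}

The games of \citet{Newman} and \citet{Spears} have a continuum of bets and pure solutions. Nevertheless, Theorem~\ref{thm-pure} does not extend to all such games.

Let hands be uniform. Player 1 sets the stake at $s\in\{1,3\}$; that is, he checks or bets the pot. Player 2 may fold and pay $1$, accept a showdown for $s$, or raise to any $t\in(s,9]$. After a raise, player 1 folds and pays $s$, or accepts a showdown for $t$. Strategies are Borel behavior strategies.

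\begin{prop}\label{prop-nolimit}
In this game, player 1 has a strategy that maximizes his guarantee. Every such strategy randomizes between checking and betting almost everywhere on some interval of hands.
\end{prop}

With a continuum of raises, the analogues of the functions $V_h$ have strictly concave parts. Merging two such parts by slope requires sharing the same hands between two lines.

\section{Concluding remarks}\label{sec-conclusion}

For two players with independent atomless hands and finitely many observed moves, the deal supplies all the randomness that optimal play needs. The betting frequencies solve a convex program, and sorting assigns the hands to them. Among finite protocols, those equivalent to observed betting are the only ones that admit pure solutions for all payoffs.

The argument relies on the opponent's hand mattering at each node only through one number. This can fail when hands are correlated, when later cards change their ranking, or when a third player remains in the pot. We do not know which of these games admit a comparable finite description.

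\appendix
\section{Appendix}

\subsection{Three lemmas}

Throughout this subsection, we fix a betting tree and allow arbitrary $F$ and $G$. We write $|E|$ for Lebesgue measure.

For $m\ge0$, let $\cV(m)$ be the set of concave, piecewise linear functions on $[0,m]$ with slopes in $\{2s_0,\dots,2s_K\}$. It is closed under finite minima. Each $V\in\cV(m)$ has a unique representation
\[
V(a)=b-2\sum_{k=1}^K\delta_k(\theta_k-a)^+,\qquad m=\theta_0\ge\theta_1\ge\dots\ge\theta_K\ge\theta_{K+1}=0,
\]
and has slope $2s_k$ on $[\theta_{k+1},\theta_k]$. The function $V(a)-2s_ka$ is maximized on that interval, with maximum
\[
e_k(V)=b-2\sum_{j=1}^k\delta_j\theta_j.
\]
Thus $V(a)=\min_k\{e_k(V)+2s_ka\}$, and for $V,V'\in\cV(m)$,
\begin{equation}\label{eq-order}
V\le V'\quad\Longleftrightarrow\quad e_k(V)\le e_k(V')\ \text{ for }k=0,\dots,K.
\end{equation}
Given finitely many $V_g\in\cV(m_g)$, let $\bigoplus_gV_g$ be the function whose parameters $m$, $b$ and $\theta_k$ are the sums of theirs.

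\begin{lma}[Sorting]\label{lem-sort}
Let $V=\bigoplus_gV_g\in\cV(m)$.
\begin{enumerate}
\item[(a)] If $0\le a_g\le m_g$ for all $g$, then $\sum_gV_g(a_g)\le V(\sum_ga_g)$.
\item[(b)] There is a partition of $[0,m)$ into sets $J_g$, each a union of at most $K+1$ half-open intervals, such that $|J_g|=m_g$ and
\[
\sum_gV_g\bigl(|J_g\cap[0,a)|\bigr)=V(a)\qquad\text{for all }a\in[0,m].
\]
\end{enumerate}
\end{lma}

\begin{proof}
For each $k$,
\begin{equation}\label{eq-subadd}
\sum_g(\theta_{g,k}-a_g)^+\ge\Bigl(\theta_k-\sum_ga_g\Bigr)^+,
\end{equation}
with equality if and only if no two of the differences on the left have strictly opposite signs. This proves (a).

For (b), split each $[\theta_{k+1},\theta_k)$, $k=0,\dots,K$, into consecutive intervals of lengths $\theta_{g,k}-\theta_{g,k+1}$, and give the one indexed by $g$ to $J_g$. The quantity $a_g=|J_g\cap[0,a)|$ is nondecreasing in $a$ and equals $\theta_{g,k}$ at $a=\theta_k$. Hence the differences $\theta_{g,k}-a_g$ are all nonnegative when $a\le\theta_k$ and all nonpositive when $a\ge\theta_k$. Equality holds in \eqref{eq-subadd}.
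\end{proof}

For a leaf of mass $m_z$, define the affine function
\[
\ell_z(a)=(c_z-p_z)m_z+2p_za,\qquad 0\le a\le m_z.
\]
It lies in $\cV(m_z)$, and $e_k(\ell_z)$ is the right side of the leaf constraint in \eqref{eq-P}. By \eqref{eq-V} and \eqref{eq-order}, a feasible point therefore consists of masses $m_h\ge0$ satisfying the equality constraints, together with functions $V_h\in\cV(m_h)$ such that
\begin{equation}\label{eq-feasible}
V_z\le\ell_z\ \ (z\in Z),\qquad
V_h\le\bigoplus_{g\in C(h)}V_g\ \ (h\in H_1),\qquad
V_h\le\min_{g\in C(h)}V_g\ \ (h\in H_2).
\end{equation}
Its objective value is $\int V_o(1-F(y))\,dG(y)$.

Put $u^-(y)=\Pr(X>y)$ and $u^+(y)=\Pr(X\ge y)$.

\begin{lma}[Upper bound]\label{lem-upper}
For every strategy $\sigma$, there is a feasible point such that
\[
L^\sigma(y)\le V_o\Bigl(\frac{u^-(y)+u^+(y)}2\Bigr)\qquad\text{for all }y.
\]
\end{lma}

\begin{proof}
Say that a plan \emph{admits} $h$ if it makes all of its owner's moves on the path to $h$. The leaves admitted by $\alpha$ and $\beta$ are $Z_\alpha$ and $Z^\beta$. Let $r_h(x)$ be the probability that $\sigma(x)$ admits $h$, and set
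\[
m_h=\int r_h\,dF,\qquad a_h(y)=\int r_h(x)\,\frac{1+\sgn(x-y)}2\,dF(x).
\]
Then $0\le a_h\le m_h$, $m_o=1$ and $a_o=(u^-+u^+)/2$. Both $m$ and $a$ add over the children of a node in $H_1$ and pass unchanged to the children of a node in $H_2$.

Against hand $y$ and plan $\beta$, player 1 earns
\begin{equation}\label{eq-payoff}
\sum_{z\in Z^\beta}\ell_z(a_z(y)).
\end{equation}
Player 2 can choose her moves in disjoint subtrees separately. The minimum of \eqref{eq-payoff} over $\beta$ is therefore $L_o$, where $L_z=\ell_z(a_z(y))$ at leaves, $L_h=\sum_{g\in C(h)}L_g$ on $H_1$, and $L_h=\min_{g\in C(h)}L_g$ on $H_2$.

Define the $V_h$ by equality in \eqref{eq-feasible}. Induction from the leaves, using Lemma~\ref{lem-sort}(a) on $H_1$, gives $L_h\le V_h(a_h(y))$ at every node.
\end{proof}

The \emph{refined rank} of player 1 is a random variable $U$ that, given $X=x$, is uniform on $[u^-(x),u^+(x)]$. It is uniformly distributed on $[0,1]$. For each $y$, up to null events,
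\begin{equation}\label{eq-rank}
\{X>y\}=\{U<u^-(y)\},\qquad\{X\ge y\}=\{U<u^+(y)\}.
\end{equation}
If $F$ is continuous, then $U=1-F(X)$ and no lottery is involved.

\begin{lma}[Construction]\label{lem-lower}
Given a feasible point, one can divide $[0,1]$ into at most $N(K+1)$ intervals and assign a plan to each, so that the strategy $\sigma$ using the plan of the interval containing $U$ satisfies
\[
L^\sigma(y)\ge\frac{V_o(u^-(y))+V_o(u^+(y))}2\qquad\text{for all }y.
\]
If the point is rational, the endpoints are rational and the construction takes polynomial time.
\end{lma}

\begin{proof}
\textit{Step 1. Assigning ranks to nodes.}
We define finite unions of half-open intervals $E_h$ with $|E_h|=m_h$, starting from $E_o=[0,1)$. Write $A_h(u)=|E_h\cap[0,u)|$. This function maps $E_h$ onto $[0,m_h)$ bijectively, preserving order and measure.

If $h\in H_2$, set $E_g=E_h$ for each child. If $h\in H_1$, apply Lemma~\ref{lem-sort}(b) to the functions of its children and set
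\[
E_g=\{u\in E_h:A_h(u)\in J_g\}.
\]
These sets partition $E_h$, and $A_g(u)=|J_g\cap[0,A_h(u))|$. Therefore
\begin{equation}\label{eq-step}
\sum_{g\in C(h)}V_g(A_g(u))=\Bigl(\bigoplus_{g\in C(h)}V_g\Bigr)(A_h(u))\ge V_h(A_h(u)),\qquad 0\le u\le1.
\end{equation}

At each $h\in H_1$ with $u\in E_h$, the plan for rank $u$ selects the child $g$ with $u\in E_g$. At the other nodes it selects a fixed child. It admits $h$ exactly when $u\in E_h$. A node $h\in H_1$ introduces fewer than $(K+1)\,\#C(h)$ new endpoints, so the plan is constant on each of at most $N(K+1)$ intervals. Attach $u=1$ to the last of them.

If all coordinates of the feasible point are multiples of $1/d$, so are all the endpoints. They lie in $[0,1]$ and are found by polynomially many additions, subtractions and comparisons.

\medskip
\noindent\textit{Step 2. The payoff.}
Fix a plan $\beta$ of player 2. Induction over the nodes it admits, using \eqref{eq-step} on $H_1$ and \eqref{eq-feasible} elsewhere, gives
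\[
\sum_{z\in Z^\beta}\ell_z(A_z(u))\ge V_o(u),\qquad 0\le u\le1.
\]
By \eqref{eq-rank}, the strategy $\sigma$ has $a_z(y)=\frac12[A_z(u^-(y))+A_z(u^+(y))]$. Since $\ell_z$ is affine, averaging the last inequality at $u^-(y)$ and $u^+(y)$ gives the required bound on \eqref{eq-payoff}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm-pure} and~\ref{thm-program}}

\begin{proof}[Proof of Theorem~\ref{thm-program} and of sufficiency in Theorem~\ref{thm-pure}]
For continuous $F$, we have $u^-=u^+=1-F$. Lemma~\ref{lem-upper}, applied to an optimal strategy, gives a feasible point with objective at least $v$. Lemma~\ref{lem-lower} turns any feasible point into a strategy whose guarantee is at least its objective. This is a threshold strategy, because $1-F$ is monotone. No guarantee exceeds $v$, so Theorem~\ref{thm-program}(a) follows. Applying it to both players proves (i)$\Rightarrow$(ii) in Theorem~\ref{thm-pure}, with the stated number of intervals. The implication (ii)$\Rightarrow$(iii) is immediate.

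If $F=G$, then $F(Y)$ is uniform and $\Lambda(\theta)=\theta^2$ on $[0,1]$. By \citet{KTK}, when a convex quadratic function with rational coefficients attains its minimum on a rational polyhedron, an exact rational minimizer can be found in polynomial time. Apply this to each player's program, and then use Lemma~\ref{lem-lower}. This proves Theorem~\ref{thm-program}(b).
\end{proof}

For necessity we need one result on Boolean functions. Let $f:2^Z\to\{0,1\}$ be monotone and depend on every variable. A \emph{minterm} is a minimal set $W$ with $f(W)=1$. A \emph{maxterm} is a minimal set $T$ with $f(Z\setminus T)=0$. The theorem of \citet{Gurvich77}, reproved by \citet{KLNSW}, states that if every minterm meets every maxterm in exactly one element, then $f$ has an AND/OR formula in which each variable occurs exactly once.

\begin{proof}[Proof of necessity in Theorem~\ref{thm-pure}]
Assume (iii).

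\medskip
\noindent\textit{Step 1. For every $W\subseteq Z$, some $Z_\alpha$ is contained in $W$ or some $Z^\beta$ is disjoint from $W$.}
Suppose this fails for $W$. The matrix $w(\alpha,\beta)=\mathbf 1_W(\zeta(\alpha,\beta))$ then has a zero in every row and a one in every column. Uniform mixing shows that its value $\omega$ lies strictly between $0$ and $1$. Let $\eta$ be an optimal mixture of columns.

Take uniform hands and $c_z=p_z=\mathbf 1_W(z)$. Almost surely, the payoff is $2w(\alpha,\beta)\mathbf 1\{X>Y\}$. By using an optimal mixture of rows with every hand, player 1 guarantees $\omega$. Let $x\mapsto\alpha(x)$ be an optimal pure strategy, and put
\[
\Phi_\beta(y)=\int_y^1\bigl[w(\alpha(x),\beta)-\omega\bigr]\,dx.
\]
Its guarantee is $\omega+2\int_0^1\min_\beta\Phi_\beta(y)\,dy$, which must be at least $\omega$. On the other hand, the choice of $\eta$ gives
\[
\min_\beta\Phi_\beta(y)\le\sum_\beta\eta_\beta\Phi_\beta(y)\le0.
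\]
By continuity, both inequalities are equalities for every $y$. Hence $\Phi_\beta\equiv0$ whenever $\eta_\beta>0$. Differentiating gives $w(\alpha(x),\beta)=\omega$ almost everywhere, which is impossible for a matrix of zeros and ones.

\medskip
\noindent\textit{Step 2. Recovering a tree.}
This step follows \citet{Gurvich82}. Let $f(W)=1$ if $W$ contains some $Z_\alpha$, and $f(W)=0$ otherwise. By Step 1 and \eqref{eq-rect}, $f(Z\setminus T)=0$ exactly when $T$ contains some $Z^\beta$.

If $Z_\alpha\subseteq Z_{\alpha'}$, then \eqref{eq-rect} gives $\zeta(\alpha,\beta)=\zeta(\alpha',\beta)$ for every $\beta$, so the two sets are equal. The same holds for player 2. Thus the minterms of $f$ are exactly the sets $Z_\alpha$, and its maxterms are exactly the sets $Z^\beta$. Every outcome lies in a minterm, so $f$ depends on every variable. By \eqref{eq-rect} and Gurvich's theorem, $f$ has a formula in which each outcome occurs once.

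Read this formula as a betting tree, giving OR gates to player 1 and AND gates to player 2. By backward induction, player 1 can force the outcome into $W$ when $f(W)=1$, and player 2 can force it out of $W$ when $f(W)=0$. The preceding paragraph therefore applies to this tree, with the same $f$. Its two families of outcome sets are again the minterms and maxterms of $f$, so it is equivalent to the given protocol.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-position}}

The feasible set of \eqref{eq-P} is convex, and the objective is linear in $b_o$ and strictly concave in $(\theta_{o,k})_k$. All maximizers therefore share the same values $\theta_{o,k}=\theta_k^*$ and $b_o=v+\sum_k\delta_k(\theta_k^*)^2$.

Let $\sigma$ and $\tau$ be optimal strategies. The point given by Lemma~\ref{lem-upper} for $\sigma$ is a maximizer, and the continuous functions $L^\sigma(y)\le V_o(1-y)$ both have integral $v$. Hence $U_2(y)=-V_o(1-y)$, which is the stated formula. Likewise, $U_1$ has the stated form with the numbers from the program of player 2. In either formula, the $k$th number is the measure of $\{U_i'\ge2s_k\}$. It remains to show that $U_1'=U_2'$ almost everywhere.

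Let $r_z^\sigma$ and $r_z^\tau$ be the probabilities of admitting $z$. The payoff $\pi_\alpha(x)$ of plan $\alpha$ against $\tau$ is Lipschitz in $x$, with
\[
\pi_\alpha'(x)=2\sum_{z\in Z_\alpha}p_zr_z^\tau(x)\quad\text{a.e.}
\]
At an interior point where $U_1=\max_\alpha\pi_\alpha$ and all the $\pi_\alpha$ are differentiable, every maximizing plan has $\pi_\alpha'=U_1'$. For almost every $x$, the lottery $\sigma(x)$ uses only maximizing plans. Averaging over it gives
\[
U_1'(x)=2\sum_{z\in Z}p_z\,r_z^\sigma(x)\,r_z^\tau(x)\quad\text{a.e.}
\]
The right side is symmetric in the players, so it also equals $U_2'(x)$.\qed

\subsection{Proof of Proposition~\ref{prop-onesided}}

Since $\lambda(o)=1$ and $\lambda(h)\le s(h)$, we have $\gamma(t)\le t$, with equality on $[0,1]$. The function $\gamma$ has a constant slope $\gamma_k$ on $[s_{k-1},s_k]$ and slope $\gamma_{K+1}=0$ beyond $s_K$. Thus $D=\sum_k\delta_k\gamma_k^2\ge1$. By minimality, whenever $\gamma_k>\gamma_{k+1}$ there is a node $h_k$ with $s(h_k)=s_k$ and $\lambda(h_k)=\gamma(s_k)$.

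\medskip
\noindent\textit{Step 1. The upper bound.}
Let $\phi$ be concave and nondecreasing with $0\le\phi(t)\le t$. Put $\phi_k=(\phi(s_k)-\phi(s_{k-1}))/\delta_k$ for $1\le k\le K$, and $\phi_0=1$, $\phi_{K+1}=0$. For $V\in\cV(m)$, define
\[
T(\phi,V)=2\sum_{k=1}^K\delta_k\phi_k\theta_k=2\sum_{k=1}^K\phi(s_k)(\theta_k-\theta_{k+1}).
\]
This quantity is linear and nondecreasing in $\phi$, and additive under $\oplus$. Moreover,
\[
b-T(\phi,V)=\sum_{k=0}^K(\phi_k-\phi_{k+1})\,e_k(V)
\]
is nondecreasing in $V$ by \eqref{eq-order}.

For $h\in H_1$, let $\phi^h(t)=\min\{t,\,s(h)\gamma(t)/\lambda(h)\}$. We show by induction from the leaves that every feasible point satisfies
\begin{equation}\label{eq-claim}
b_h+s(h)m_h\le T(\phi^h,V_h).
\end{equation}
Write $s=s(h)$. By additivity and monotonicity, it suffices to prove $b_g+sm_g\le T(\phi^h,V_g)$ for each child $g$. If $g$ is the showdown, this holds with equality for $\ell_g$, because $\phi^h(s)=s$. It therefore holds for $V_g\le\ell_g$.

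Otherwise $g$ follows a raise to some $s'>s$. Let $h'$ be the node after the call. The fold gives $b_g\le sm_g$. Since $V_g\le V_{h'}$, the induction hypothesis gives $b_g+s'm_g\le T(\phi^{h'},V_g)$. The identity $\lambda(h')=2s'\lambda(h)/(s+s')$ gives $\frac{2s}{s+s'}\phi^{h'}\le\phi^h$. Using these three facts in turn,
\[
b_g+sm_g\le\frac{2s}{s+s'}(b_g+s'm_g)\le\frac{2s}{s+s'}\,T(\phi^{h'},V_g)\le T(\phi^h,V_g).
\]
This proves \eqref{eq-claim}.

At the root, $\phi^o=\gamma$, so $b_o+1\le2\sum_k\delta_k\gamma_k\theta_{o,k}$. Also $b_o\le1$, since $b_g\le m_g$ for each child of the root. The inequality $\theta^2\ge2\theta\gamma_k/D-\gamma_k^2/D^2$ now yields
\[
b_o-\sum_k\delta_k\theta_{o,k}^2\le b_o-\frac{b_o+1}D+\frac1D\le1-\frac1D.
\]

\medskip
\noindent\textit{Step 2. The lower bound.}
Without the constraint $m_o=1$, the feasible set is a convex cone. Fix $h\in H_1$, reached through the stakes $t_0<\dots<t_n$. For $0\le j\le n$, put
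\[
M_j=\prod_{i=j+1}^n\frac{2t_i}{t_{i-1}+t_i},\qquad W_j(a)=t_jM_j-2t_n(1-a)^+\quad\text{on }[0,M_j].
\]
Give the root mass $M_0=\lambda(h)$. Let mass $M_{j-1}$ make the $j$th raise on the path to $h$, and let all remaining mass stop. Assign $W_0$ to the root, and assign $W_{j-1}$ both to the node after the $j$th raise and to the node after its call. Assign $\ell_z$ to each leaf, and zero to the remaining nodes, which have mass zero.

We check \eqref{eq-feasible}. The fold constraints hold because $W_{j-1}\le t_{j-1}M_{j-1}$. Let $R_j$ be the leaf function of a showdown with stake $t_j$ and mass $M_{j-1}-M_j$. At the node after the $j$th call, the functions of the children combine to $W_j\oplus R_j$. This includes $j=n$, since $W_n$ is itself the showdown function of mass one. By Lemma~\ref{lem-sort}(a),
\[
(W_j\oplus R_j)(a)\ge W_j(\min\{a,M_j\})-t_j(M_{j-1}-M_j)=W_{j-1}(a),
\]
where we used $M_j\ge1$ and $2t_jM_j=(t_{j-1}+t_j)M_{j-1}$. The other constraints hold with equality.

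We have found a point of the cone with $m_o=b_o=\lambda(h)$ and $\theta_{o,k}=\mathbf 1\{s_k\le s(h)\}$. Add these points for the nodes $h_k$, with weights $(\gamma_k-\gamma_{k+1})/D$. Summation by parts gives $m_o=b_o=1$ and $\theta_{o,k}=\gamma_k/D$. The objective is $1-1/D$.\qed

\subsection{Proof of Theorem~\ref{thm-deck}}

In (a), $u^-(y)=u^+(y)=1-F(y)$ for $G$-almost every $y$. Lemmas~\ref{lem-upper} and~\ref{lem-lower} identify the value as in the proof of Theorem~\ref{thm-program}. The strategy of Lemma~\ref{lem-lower} randomizes with hand $x$ only if $(u^-(x),u^+(x))$ contains an endpoint of the partition. These open intervals are disjoint, so there are fewer than $N(K+1)$ such hands.

For (b), take a maximizer for uniform hands. It is feasible for the finite deck, since the constraints do not involve $F$ or $G$. Lemma~\ref{lem-lower} gives player 1 the guarantee
\[
\frac1S\sum_{j=1}^S\frac{V_o((j-1)/S)+V_o(j/S)}2,
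\]
which is the trapezoidal sum for $\int_0^1V_o=v$. For the function $(\theta_k^*-a)^+$, the trapezoidal rule is exact except on the cell containing $\theta_k^*$, where it exceeds the integral by $\xi_k(1-\xi_k)/(2S^2)$. By \eqref{eq-V}, player 1 guarantees $v-\varepsilon_S$.

By Proposition~\ref{prop-position}, the program of player 2 has the same numbers $\theta_k^*$. She therefore holds him to $v+\varepsilon_S$. All the assertions follow from these two bounds.\qed

\subsection{Proof of Proposition~\ref{prop-nolimit}}

Fix a strategy of player 1. For $s\in\{1,3\}$, let $m_s$ be the mass of hands choosing $s$, and let $a_s(y)$ be the part of it above $y$. Let $L_s(y)$ be the infimum of the total payoff of these hands over the replies of hand $y$. The payoffs of all replies are Lipschitz in $y$ with a common constant. Thus $L_s$ is continuous, player 2 can approach it with step functions, and the guarantee is $\int_0^1(L_1+L_3)\,dy$.

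For $p\in[0,9]$, define
\[
\rho_s(p)=\begin{cases}1,&p<s,\\ 2s^2/(s+p)^2,&p\ge s,\end{cases}
\qquad\text{so that}\qquad\int_0^t\rho_s(p)\,dp=\frac{2st}{s+t}\quad(t\ge s).
\]

\medskip
\noindent\textit{Step 1. A single line.}
Let $w_t$ be the mass that chooses $s$ and calls a raise to $t$. Player 1 earns $m_s$ against a fold and $s(2a_s-m_s)$ in an immediate showdown. Against a raise to $t$, he earns at most
\[
-sm_s+\min\{(t+s)w_t,\ 2ta_s-(t-s)w_t\},
\]
with equality if the callers are the strongest hands in the line. Define $n_s\ge0$ by
\[
2sn_s=\min\Bigl\{(1+s)m_s,\ \inf_{s<t\le9}(t+s)w_t\Bigr\}.
\]
Then $L_s\le2sn_s-sm_s$ and $w_t\ge2sn_s/(s+t)$. Hence, for $t=0$ and for every $t\in[s,9]$,
\[
L_s(y)\le2sn_s-sm_s-2\int_0^t\bigl(n_s\rho_s(p)-a_s(y)\bigr)\,dp,
\]
where $t=s$ corresponds to the immediate showdown. Since $\rho_s$ is nonincreasing and is constant on $[0,s)$, minimizing over these $t$ gives
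\begin{equation}\label{eq-line}
L_s(y)\le2sn_s-sm_s-2\int_0^9\bigl(n_s\rho_s(p)-a_s(y)\bigr)^+dp.
\end{equation}
Conversely, for any $n_s$ with $0\le2sn_s\le(1+s)m_s$, equality holds in \eqref{eq-line} if the strongest hands of mass $2sn_s/(s+t)$ call each raise to $t$.

\medskip
\noindent\textit{Step 2. The best guarantee.}
We have $n_1\le m_1$, $\frac32n_3\le m_3$, $m_1+m_3=1$ and $a_1+a_3=1-y$. Put $\theta(p)=n_1\rho_1(p)+n_3\rho_3(p)\le1$. Add \eqref{eq-line} over the two lines, use
\begin{equation}\label{eq-two}
(n_1\rho_1-a_1)^++(n_3\rho_3-a_3)^+\ge(\theta-1+y)^+,
\end{equation}
and integrate over $y$. The guarantee is at most
\[
Q(n_1,n_3)=2n_1+3n_3-1-\int_0^9\theta(p)^2\,dp,
\]
where $(n_1,n_3)$ lies in the triangle $n_1,n_3\ge0$, $n_1+\frac32n_3\le1$.

Every value of $Q$ on this triangle is attained. Take $m_3=\frac32n_3$ and $m_1=1-m_3$. The points $(n_1\rho_1(p),n_3\rho_3(p))$ are totally ordered coordinatewise, so they lie on a continuous nondecreasing path from $(0,0)$ to $(m_1,m_3)$. Parametrize this path as $(a_1(y),a_3(y))$ with $a_1+a_3=1-y$, and let hand $x$ choose $s$ with probability $-a_s'(x)$. Then \eqref{eq-two} is always an equality, and the calling rule of Step 1 gives equality in \eqref{eq-line}. The best guarantee is therefore $\max Q$.

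\medskip
\noindent\textit{Step 3. Both lines are used.}
Write $I_{ij}=\int_0^9\rho_i\rho_j\,dp$. Direct integration gives $I_{11}=\frac76-\frac1{750}$ and $I_{33}=\frac{55}{16}$. Since $\rho_3\le\frac12$ on $[3,9]$, we also have $I_{13}\le\frac32+\frac12\cdot\frac3{10}=\frac{33}{20}$.

On the edge $n_3=0$, the maximum of $Q$ is $1/I_{11}-1>-\frac17$, attained at $n_1=1/I_{11}<1$. At that point $\partial Q/\partial n_3=3-2I_{13}/I_{11}>0$, so it is not a maximizer on the triangle. On the edge $n_1=0$, we have $Q\le9/(4I_{33})-1=-\frac{19}{55}<-\frac17$. Hence every maximizer has $n_1,n_3>0$.

\medskip
\noindent\textit{Step 4. Randomization.}
Take a strategy with the best guarantee. Its pair $(n_1,n_3)$ maximizes $Q$. The integral of \eqref{eq-two} over $p$ is an equality for almost every $y$, and hence for every $y$ by continuity.

Fix $p\in(3,9)$ and let $y=1-\theta(p)$. The two differences $n_s\rho_s(p)-a_s(y)$ sum to zero. If they were nonzero, they would have strictly opposite signs on a neighborhood of $p$, and the integrated inequality would be strict. Thus
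\[
a_1(1-\theta(p))=n_1\rho_1(p),\qquad 3<p<9.
\]
On this interval, $\rho_1$ and $\rho_3$ are smooth with negative derivatives. Differentiating shows that, for almost every such $p$, hand $1-\theta(p)$ checks with probability
\[
\frac{n_1\rho_1'(p)}{n_1\rho_1'(p)+n_3\rho_3'(p)},
\]
which lies strictly between $0$ and $1$.\qed

\end{document}
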